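\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ao}{a^{\circ}}
\newcommand{\bo}{b^{\circ}}
\newcommand{\ta}{\tilde a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\smallskip}

\title{Which seed banks evolve in plants: a sharp threshold for the loss of evolutionary stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\small\textbf{Abstract}}\end{center}

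{\small We ask which distribution of germination times is selected in annual plants whose seed production varies from year to year. We take the Wright--Fisher model with seed bank studied by Etheridge and de Oliveira Madeira~\cite{EM}, add seed mortality, and allow both resident and mutant an arbitrary germination law. The classical theory, which admits only geometric laws, predicts that evolution stops at a single bet-hedging strategy. We prove that this prediction fails in every non-constant i.i.d.\ environment bounded away from zero and infinity: if seeds are sufficiently long-lived, then \emph{every} germination law can be invaded. The transition is sharp. Let $\mu$ be the mortality rate of seeds and $\sigma$ the coefficient of variation of the environment. As $\mu\to0$, an uninvadable law exists if $\mu/\sigma^2$ stays above $\sqrt2-1$, and none exists if it stays below. Below the threshold, one explicit law invades every resident that is not close to it, is itself invaded, and forms a protected polymorphism with its invader. As $\mu/\sigma^2\to0$, the tail of this law converges to the fundamental mode of a cantilever beam.

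The main tool is an expansion of the invasion rate, a Lyapunov exponent, that is uniform in the length of dormancy and does not require the environmental noise to be small.}

\section{Introduction}

A plant whose seeds germinate over several years spreads the risk of a bad season, and pays for this through the seeds that die in the soil. Etheridge and de Oliveira Madeira~\cite{EM} studied the first step in the evolution of this behaviour, in which a mutation conferring dormancy arises in a population that has none. Here we ask where the process leads. Once a seed bank is established, further mutations can change its shape, and one expects them to carry the population to a germination law that no mutant can invade. We show that, when seed mortality is small, such a law exists only while selection favours at most one year of dormancy. As soon as it favours two years or more, no genetically uniform population is stable.

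The growth rate of a rare mutant is the top Lyapunov exponent of a product of dependent random matrices. There is no formula for it, and the order of the matrices grows without bound as mortality decreases. Since we must defeat every resident, we also cannot assume any regularity of the resident law. Our main technical contribution, in Section~\ref{sec:exp}, is a pair of estimates for this exponent that between them cover all residents.

\subsection{Biological Motivation}

Two observations recalled in~\cite[Section~1]{EM} motivate our work. Germination times in nature are seldom geometrically distributed, and lineages of a single species often differ heritably in their dormancy. They suggest three questions.
\begin{enumerate}[(1)]
\item If the whole germination law is free to evolve, is there an evolutionarily stable one?
\item What shape of law does selection favour?
\item Can variation between years, with no other ingredient, maintain genetic variation in dormancy?
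\end{enumerate}
In our model all genotypes produce equally many seeds, suffer the same mortality, compete equally and respond identically to the weather. They differ only in when their seeds germinate. We obtain the following answers.
\begin{enumerate}[(i)]
\item \textbf{Loss of stability}: for small mortality, an uninvadable law exists on one side of an explicit threshold, and not on the other (Theorem~\ref{thm:main}).
\item \textbf{A universal germination law}: a law that depends only on the ratio of mortality to environmental variance invades all residents outside a small neighbourhood of itself (Theorem~\ref{thm:global}). It has a maximal age, and older seeds are more likely to germinate.
\item \textbf{Polymorphism}: below the threshold, this law and a small modification of it invade one another (Theorem~\ref{thm:branch}).
\end{enumerate}

\subsection{Related Work}

The theory begins with Cohen~\cite{Cohen}, in whose model a fixed fraction $g$ of the seed bank germinates each year. Bulmer~\cite{Bulmer} and Ellner~\cite{Ellner85} added competition and studied the evolutionarily stable value of $g$. For geometric laws, our model in an infinite population is of Ellner's reciprocal yield type. A mutant with germination fraction $g$ then grows at rate $-\mu+\E\log(1-g+gR)$, where $R$ is the yield of a germinating seed. This is concave in $g$, so within the geometric family a resident that resists small mutations resists all of them. Our results show that this stability is a consequence of the restriction to geometric laws.

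Structured seed banks and age-dependent germination were considered by Easterling and Ellner~\cite{EE} and by Valleriani and Tielb\"orger~\cite{VT}. Coexistence of germination strategies has been obtained from a trade-off between yield and seed survival~\cite{Ellner87} and from spatial heterogeneity~\cite{MK}. In the lottery model of Chesson and Warner~\cite{CW}, species coexist because they respond differently to the environment. None of these features is present here. Blath, Paul, T\'obi\'as and Wilke Berenguer~\cite{BPTW} show that competition-induced dormancy can promote evolutionary branching along a resource axis, and Blath, Le Duigou and T\'obi\'as~\cite{BLT} obtain coexistence from dormancy and selection in a Moran model. Both work in a constant environment. For dormancy in random environments without competition, see~\cite{BHS,ST}.

A strategy that invades all others and yet can be invaded was found by Cohen and Levin~\cite{CL} in a model of dispersal; they called it evolutionarily compatible. The language of evolutionary branching is that of~\cite{Geritz,Leimar}. For a fixed life history and small noise, second order expansions of the stochastic growth rate are due to Tuljapurkar~\cite{Tulja}, and Theorem~\ref{thm:exp} is of this kind. It differs in being uniform in the life history, which allows noise of order one. We know of no earlier proof that an uninvadable germination law can fail to exist in this model.

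\subsection{Outline of the argument}

To leading order, the growth rate of a mutant $b$ in a resident $a$ is proportional to an explicit quantity $J(b|a)$, built from the renewal sequence of $b$. This is a convex quadratic function of the \emph{resident}. As a result, a law $\ao$ at which selection vanishes to first order invades every other law. As a function of the \emph{mutant}, $J(b|\ao)$ has as its Hessian a Hankel matrix whose entries vanish beyond the maximal age $n$ of $\ao$. On the perturbations that preserve total mass, this matrix is indefinite as soon as $n\ge3$. The threshold $\sqrt2-1$ is the point at which $n$ passes from $2$ to $3$.

\medskip
\noindent\textbf{Structure of the paper:} Section~\ref{sec:model} contains the model and the results. We estimate the invasion rate in Section~\ref{sec:exp} and analyse its leading term in Section~\ref{sec:J}. These are combined in Section~\ref{sec:proofs} to prove the main theorems. Two auxiliary results, on finite populations and on the limiting shape of $\ao$, are proved in Section~\ref{sec:aux}.

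\medskip
\noindent\textbf{Notation:} We write $\N=\{1,2,\ldots\}$ and extend sequences by zero to $\Z$. For sequences, $*$ is convolution, $\langle f,g\rangle=\sum_kf_kg_k$, $\|\cdot\|_p$ is the $\ell^p$ norm, and $e_k$ is the unit mass at $k$. Norms of random variables are written $\|\cdot\|_{L^q}$. For a probability law $b$ on $\N$, we set
\[
m_b=\sum_kkb_k,\qquad \bar b_k=\sum_{j\ge k}b_j,\qquad u_b=\sum_{l\ge0}b^{*l}.
\]
Thus $u_b$ is the renewal sequence, $u_b(0)=1$ and $u_b=e_0+b*u_b$. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the quantities $\sigma_0$ and the law of $\xi$ fixed below. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Model description and main results}\label{sec:model}

\subsection{Wright--Fisher model with two seed banks}

Fix a bounded random variable $\xi$ with mean $0$ and variance $1$, and a number $\sigma_0>0$ for which $1+\sigma_0\xi$ is bounded below by a positive constant. Let $(\xi_t)_{t\in\Z}$ be independent copies of $\xi$, with natural filtration $(\mathcal F_t)$. Each plant of year $t$ produces a large number of seeds, proportional to
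\[
\omega_t=1+\sigma\xi_t,\qquad 0<\sigma\le\sigma_0 .
\]
After division by its mean, every non-constant i.i.d.\ sequence bounded away from $0$ and $\infty$ has this form. A seed survives each year with probability $s=e^{-\mu}$.

A \emph{germination law} is a probability law $b$ on $\N$ with $b_1>0$. Here $b_k$ is the fraction of seeds destined to germinate $k$ years after they are produced, so $e_1$ means no dormancy. Each year, $N$ plants are sampled from the germinating seeds. Residents have law $a$ and mutants have law $b$. Let $X_t$ be the number of mutant plants, with $X_0=1$ and $X_t=0$ for $t<0$. Given the environment and the past,
\begin{equation}\label{eq:WF}
X_t\sim\mathrm{Bin}\left(N,\ \frac{\sum_kb_ks^k\omega_{t-k}X_{t-k}}{\sum_kb_ks^k\omega_{t-k}X_{t-k}+\sum_ka_ks^k\omega_{t-k}(N-X_{t-k})}\right).
\end{equation}
The fast-changing environment of~\cite[Section~2.3]{EM} is the case $s=1$, $a=e_1$, with their $b_i$ equal to our $b_{i+1}$. There $\sigma$ is of order $N^{-1/2}$, whereas here it does not depend on $N$.

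While the mutant is rare, its expected number given the environment follows the linearised equation
\begin{equation}\label{eq:lin}
x_t=\frac1{W_t}\sum_kb_ks^k\omega_{t-k}x_{t-k},\qquad W_t=\sum_ka_ks^k\omega_{t-k},
\end{equation}
with $x_0=1$ and $x_t=0$ for $t<0$. Counting only the lines of descent that pass through a given year shows that $\log x_t$ is superadditive. By Kingman's subadditive ergodic theorem, the \emph{invasion rate}
\begin{equation}\label{eq:lambda}
\lambda(b|a)=\lim_{t\to\infty}\frac1t\log x_t=\sup_{t\ge1}\frac1t\E\log x_t
\end{equation}
exists almost surely. We say that $b$ \emph{invades} $a$ if $\lambda(b|a)>0$, and that $a$ is \emph{uninvadable} if no germination law invades it. This is the weakest of the usual requirements of an evolutionarily stable strategy. The next result, proved in Section~\ref{sec:finite}, gives the meaning of invasion in a finite population.

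\begin{proposition}\label{prop:finite}
Suppose that $b$ has finite support and $\lambda(b|a)>0$. Then there is $\eta>0$ such that, for every $N$, the process~\eqref{eq:WF} satisfies $\mathbb P(X_t\ge\eta N\text{ for some }t)\ge\eta$.
\end{proposition}

\subsection{The threshold for evolutionary stability}

The outcome is governed by the ratio of mortality to environmental variance. Set
\[
\kappa=\mu/\sigma^2,\qquad\kappa_c=\sqrt2-1.
\]

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are $c_\delta,\mu_0>0$ such that the following hold for all $\mu\in(0,\mu_0]$ and $\sigma\in(0,\sigma_0]$.
\begin{enumerate}[(i)]
\item If $\kappa\ge\kappa_c+\delta$, then some germination law supported on $\{1,2\}$ is uninvadable.
\item If $\kappa\le\kappa_c-\delta$, then no germination law is uninvadable. In fact, there are two finitely supported laws $\ao$ and $\bo$, depending only on $\kappa$ and $\delta$, such that
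\[
\max\{\lambda(\ao|a),\lambda(\bo|a)\}\ge c_\delta\,\mu\qquad\text{for every germination law }a.
\]
\end{enumerate}
\end{theorem}

In (ii) the noise need not be small, and the resident may have unbounded support or infinite mean. The advantage of the invader is of the same order as seed mortality itself.

\begin{corollary}\label{cor:any}
For every non-constant i.i.d.\ environment bounded away from $0$ and $\infty$, there is $s_0<1$ such that, for $s\in[s_0,1]$, every germination law is invaded by a finitely supported one.
\end{corollary}

\subsection{A law that invades all others}

The law $\ao$ is the solution of a Perron--Frobenius problem.

\begin{lemma}\label{lem:def}
For each $\kappa>0$ there are a unique $\theta>1$ and a unique probability law $\ao$ on $\N$ such that
\begin{equation}\label{eq:fix}
\ao_k=\kappa\sum_{j\ge1}\min\{j,(\theta-k)_+\}\,\ao_j\qquad\forall k\in\N.
\end{equation}
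This law is non-increasing and depends continuously on $\kappa$. Its support is $\{1,\ldots,n\}$, where $n=\lceil\theta\rceil-1$. We have $n=1$ for $\kappa\ge1$, $n=2$ for $\kappa_c\le\kappa<1$, and $n\ge3$ for $\kappa<\kappa_c$.
\end{lemma}

By~\eqref{eq:fix}, $\ao$ is concave, hence log-concave, on its support. The germination probability $\ao_k/\bar a^\circ_k$ therefore increases with age.

\begin{theorem}\label{thm:global}
There is $\mu_0>0$ such that, if $0<\mu\le\mu_0$, $\sigma\le\sigma_0$ and $\kappa\le1$, then
\[
\lambda(\ao|a)\ge\mu\left(c\|a-\ao\|_1^2-C\mu^{1/4}\right)\qquad\text{for every germination law }a.
\]
\end{theorem}

So a uniform population can only be stable very close to $\ao$. Below the threshold it is not stable there either.

\begin{theorem}\label{thm:branch}
For every $\delta>0$ and every sufficiently small $\eta>0$ there are $c',r,\mu_0>0$ with the following property. For each $\kappa\le\kappa_c-\delta$ there is a germination law $\bo$, with $|\bo_k-\ao_k|\le\eta\ao_k$ for all $k$, such that whenever $\mu=\kappa\sigma^2\le\mu_0$ and $\sigma\le\sigma_0$,
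\[
\lambda(\ao|\bo)\ge c'\mu,\qquad\text{and}\qquad\lambda(\bo|a)\ge c'\mu\quad\text{if }\|a-\ao\|_1\le r .
\]
In particular $\ao$ and $\bo$ invade one another, that is, they form a protected polymorphism.
\end{theorem}

For example, $\theta=4$ corresponds to $\kappa\approx0.227$ and $\ao\approx(0.412,0.361,0.227)$. The proof then shows that $\ao+\eta(1,-2,1)$ invades $\ao$ for small $\eta\neq0$ and sufficiently small $\mu$. The mean germination time is unchanged, and both a more dispersed and a more concentrated schedule are favoured.

In a fixed environment, $\kappa\to0$ as seeds become long-lived. The law $\ao$ then has a universal shape. Let $\Theta=1.8751\ldots$ be the least positive root of $\cos\Theta\cosh\Theta=-1$, and set
\[
\varkappa=\frac{\cosh\Theta+\cos\Theta}{\sinh\Theta+\sin\Theta}\approx0.734,\qquad
Y(x)=\tfrac12\big(\cosh x-\cos x-\varkappa(\sinh x-\sin x)\big).
\]
The function $Y$ is the lowest mode of vibration of a beam that is clamped at $0$ and free at $\Theta$.

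\begin{proposition}\label{prop:beam}
As $\kappa\to0$, we have $\theta\sqrt\kappa\to\Theta$, $m_{\ao}\sqrt\kappa\to\varkappa$, and
\[
\sum_{k>t/\sqrt\kappa}\ao_k\longrightarrow Y(\Theta-t)\qquad\forall t\in[0,\Theta].
\]
\end{proposition}

Biologically, the favoured mean germination time is about $0.73\,\sigma/\sqrt\mu$ years, and no seed waits longer than about $1.88\,\sigma/\sqrt\mu$ years. This is much less than the lifespan $1/\mu$ of a seed.

\begin{remark}
The constants $\mu_0$ are not explicit. We also do not determine the polymorphic state at which evolution ends, or the number of types that it contains. Correlated environments and other forms of density dependence remain open.
\end{remark}

\section{Estimates for the invasion rate}\label{sec:exp}

For a resident $a$, let $\alpha=\sum_ka_ks^k$ and define
\[
\ta_k=a_ks^k/\alpha,\qquad\beta=1/\alpha-1,\qquad\Delta=\beta+\sigma^2\|\ta\|_2^2,\qquad w_t=\sigma\sum_k\ta_k\xi_{t-k}.
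\]
The law $\ta$ is the age distribution of the seeds that live to germinate. The quantity $\Delta$ adds the loss from mortality to the variance of the seedling pool. We have $W_t=\alpha(1+w_t)$, and
\begin{equation}\label{eq:tilde}
\|\ta-a\|_1\le2(1-\alpha)\le2\beta,\qquad \beta=\sum_k\ta_k(e^{\mu k}-1)\ge\mu m_{\ta}.
\end{equation}
The substitution $z_t=s^{-t}\omega_tx_t/\omega_0$ turns~\eqref{eq:lin} into
\begin{equation}\label{eq:ren}
z_t=R_t\sum_kb_kz_{t-k},
\end{equation}
where $R_t=\omega_t/W_t=(1+\beta)\omega_t/(1+w_t)$. Hence $\lambda(b|a)+\mu$ is the growth rate of $z$.

We are free to choose the mutant, and shall take it from the following class. For $h\in(0,1]$, put $K=\lfloor48/h\rfloor$ and $D=\lceil1/(48h)\rceil$. We call $b$ \emph{regular at scale $h$} if
\[
b_k\le48h\ \text{ for all }k,\qquad b_k=0\ \text{ for }k>K,\qquad b_k\ge h/48\ \text{ for }1\le k\le D.
\]
Throughout this section $b$ is regular at scale $h$, $u=u_b$ and $m=m_b\asymp1/h$.

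\subsection{The renewal equation with variable coefficients}

For a positive solution $z$ of~\eqref{eq:ren}, set
\[
y_t=\sum_{k\ge1}b_kz_{t-k},\qquad S_t=\sum_{k\ge1}\bar b_kz_{t-k},\qquad G_t=y_t/S_t\in(0,1].
\]
Thus $G_t$ is the fraction of the mutant seed bank that germinates in year $t$. With $r_t=R_t-1$,
\begin{equation}\label{eq:S}
S_{t+1}=S_t-y_t+z_t=S_t(1+r_tG_t).
\end{equation}
For $j\ge0$, let $G_t^{(j)}$ be the value that $G_{t+j}$ would take if $R_t,R_{t+1},\ldots$ were all replaced by $1$.

\begin{lemma}\label{lem:harnack}
Let $A\ge1$, and let $(R_t)_{t\in\Z}$ be any sequence in $[1/A,A]$. Then~\eqref{eq:ren} has a positive solution on $\Z$, unique up to a constant factor. It has the same growth rate as the solution started from unit mass at time $0$. With constants depending only on $A$, it satisfies the following.
\begin{enumerate}[(i)]
\item $G_t$ is a function of $(R_i)_{i<t}$, and $G_t\asymp h$.
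\item Changing $R_{t-j}$ by $x$, within $[1/A,A]$, changes $G_t$ by at most $Ch^2e^{-chj}|x|$.
\item $|G_t^{(j)}-1/m|\le Che^{-chj}$ for $j\ge0$, and $|u(j)-1/m|\le Che^{-chj}$ for $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We establish a Harnack inequality and deduce decay of oscillations from it, as in Moser's argument for elliptic equations~\cite{Moser}.

\step{Step (i): The Harnack inequality.}
Let $v(i,\cdot)$ vanish before time $i$, equal $1$ at $i$, and solve~\eqref{eq:ren} after $i$. We claim that
\begin{equation}\label{eq:green}
v(i,t)\asymp h\qquad\text{for }1\le t-i\le3K.
\end{equation}
Since $v(i,t)\le Ch\sum_{i\le t'<t}v(i,t')$, we have $v(i,t)\le Ch(1+Ch)^{t-i}$, which gives the upper bound. For $1\le t-i\le D$ we have $v(i,t)\ge R_tb_{t-i}\ge ch$. Suppose that $v(i,t)\ge c'h$ for $1\le t-i\le l$, where $l\ge D$. If $l<t-i\le l+\lceil D/2\rceil$, then at least $D/2$ values of $k\le D$ satisfy $1\le t-k-i\le l$. So $v(i,t)\ge chD\cdot c'h\ge cc'h$. A bounded number of such steps proves~\eqref{eq:green}.

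Write $I(t)=\{t-K,\ldots,t-1\}$. If $z\ge0$ on $I(t_0)$ and $z$ solves~\eqref{eq:ren} for $t\ge t_0$, then
\[
z_t=\sum_{i=t_0}^{t_0+K-1}f_i\,v(i,t)\quad(t\ge t_0),\qquad\text{where }f_i=R_i\sum_{t'<t_0}b_{i-t'}z_{t'}\ge0 .
\]
By~\eqref{eq:green}, it follows that
\begin{equation}\label{eq:harnack}
\max z\le C\min z\qquad\text{on }\{t_0+K,\ldots,t_0+3K-1\}.
\end{equation}

\step{Step (ii): Decay of oscillations.}
Let $z>0$ and $z'$ both solve~\eqref{eq:ren} for $t\ge t_0$. Each ratio $z'_t/z_t$ is a convex combination of the $K$ preceding ones. So the minimum $m(t)$ of $z'/z$ over $I(t)$ is non-decreasing, and the maximum $M(t)$ is non-increasing. Applying~\eqref{eq:harnack} to $z$ and to $z'-m(t_0)z$ gives $M(t_0+2K)-m(t_0)\le C(m(t_0+2K)-m(t_0))$. Thus $M-m$ contracts by a factor $1-1/C$ in every $2K$ steps, and
\begin{equation}\label{eq:osc}
M(t_0+j)-m(t_0+j)\le Ce^{-chj}\big(M(t_0)-m(t_0)\big).
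\end{equation}

By~\eqref{eq:harnack}, the sequences $v(-l,\cdot)/v(-l,0)$ have limit points as $l\to\infty$, and these are positive solutions on $\Z$. For two positive solutions on $\Z$, we have $M(t)\le Cm(t)\le Cm(0)$ for $t\le0$. Letting $t_0\to-\infty$ in~\eqref{eq:osc} shows that they are proportional. Hence $v(-l,\cdot)/v(-l,0)$ converges to the unique normalised solution $z$. The monotonicity of $m$ and $M$ shows that $v(0,t)/z_t$ is bounded away from $0$ and $\infty$ for $t\ge0$, so the growth rates agree.

\step{Step (iii): The three estimates.}
By~\eqref{eq:harnack}, the values of $z$ on $I(t)$ are all comparable to $hS_t$. Together with the construction of $z$, this gives (i). It also shows that the weights $b_kz_{t-k}/y_t$ and $\bar b_kz_{t-k}/S_t$ are at most $Ch$.

It suffices to prove (ii) for $z=v(-l,\cdot)$ with $l$ large. Put $i=t-j$ and $z'=R_i\,\partial z/\partial R_i=z_iv(i,\cdot)$. The ratio $z'/z$ is $0$ before $i$, is $1$ at $i$, and is at most $Ch$ on $\{i+1,\ldots,i+K\}$. Now $R_i\,\partial\log G_t/\partial R_i$ is the difference of the two averages of $z'/z$ over $I(t)$ with the weights above. For $j\le K$, each average is at most $Ch$. For $j>K$, their difference is at most $Che^{-chj}$ by~\eqref{eq:osc}. Since $G_t\le Ch$, this proves (ii).

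If $R\equiv1$ from time $t$ on, then constants solve~\eqref{eq:ren} from that time, and $S_{t+j}=S_t$. Both $y_{t+j}$ and $S_{t+j}/m$ are averages of $z$ over $I(t+j)$. By~\eqref{eq:osc} they differ by at most $ChS_te^{-chj}$, which is the first bound in (iii). For the second, apply the same argument to $u=v(0,\cdot)$ with $R\equiv1$, for which $S_j=1$ when $j\ge1$, and use~\eqref{eq:green} for $j\le K$.
\end{proof}

If $(R_t)$ is stationary and ergodic, with values in $[1/A,A]$, then $z_t\asymp hS_t$, and by~\eqref{eq:S} the growth rate of $z$ is
\begin{equation}\label{eq:rate}
\E\log(1+r_0G_0).
\end{equation}
Note that $1+r_0G_0\in[1/A,A]$, so that Taylor expansions of the logarithm have uniform remainders.

\subsection{A lower bound for arbitrary residents}

\begin{proposition}\label{prop:rough}
For all $\mu\ge0$, $h\in(0,1]$, $b$ regular at scale $h$, and every resident $a$,
\[
\lambda(b|a)\ge-\mu+ch\min\{\Delta,1\}-C\sigma^2h^2 .
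\]
\end{proposition}

\begin{proof}
The growth rate of $z$ is monotone in $R$. We may therefore replace $\beta$ by $\beta'=\min\{\beta,\beta_0\}$ in the definition of $R_t$, where $\beta_0\in(0,1]$ is a small constant. Lemma~\ref{lem:harnack} then applies. Let $p_0=\E[r_0|\mathcal F_{-1}]=(1+\beta')/(1+w_0)-1$. Since $1/(1+w)=1-w+w^2/(1+w)$ and $\E w_0^2=\sigma^2\|\ta\|_2^2$,
\[
\E p_0\ge\beta'+c\sigma^2\|\ta\|_2^2,\qquad\operatorname{Var}p_0\le C\sigma^2\|\ta\|_2^2,\qquad\E r_0^2\le C(\sigma^2+\beta'^2).
\]
Resampling $\xi_{-i}$ changes $R_{-i}$ by at most $C\sigma$, and $R_{-i+k}$ by at most $C\sigma\ta_k$. By Lemma~\ref{lem:harnack}(ii), it changes $G_0$ by at most
\[
C\sigma h^2\Big(e^{-chi}+\sum_{k<i}\ta_ke^{-ch(i-k)}\Big).
\]
By Young's inequality, the squares of these numbers sum over $i\ge1$ to at most $C\sigma^2h^3$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} gives $\operatorname{Var}G_0\le C\sigma^2h^3$. Now $\E[r_0G_0]=\E p_0\,\E G_0+\operatorname{Cov}(p_0,G_0)$. Using $\log(1+x)\ge x-Cx^2$ in~\eqref{eq:rate}, we obtain
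\[
\lambda(b|a)+\mu\ge ch\big(\beta'+\sigma^2\|\ta\|_2^2\big)-C\sigma^2\|\ta\|_2h^{3/2}-Ch^2(\sigma^2+\beta'^2).
\]
The second term is at most $\frac c2h\sigma^2\|\ta\|_2^2+C\sigma^2h^2$, and $Ch^2\beta'^2\le\frac c2h\beta'$ if $\beta_0$ is small. Finally, $\beta'+\sigma^2\|\ta\|_2^2\ge\beta_0\min\{\Delta,1\}$.
\end{proof}

\subsection{The second order expansion}

From now on we take $\mu>0$, $\kappa\le1$, and
\[
h=\sqrt\kappa,\qquad\eps=\sigma\sqrt h,\qquad\text{so that}\qquad\mu=\sigma^2h^2=h\eps^2,\qquad\eps^2=\sigma\sqrt\mu .
\]
Thus $\eps\to0$ as $\mu\to0$, whether or not $\sigma$ is small. Proposition~\ref{prop:rough} disposes of all residents except those with $\Delta=\Oh(\eps^2)$. For probability laws $a,b$ on $\N$ with finite means, define
\begin{equation}\label{eq:J}
J(b|a)=\langle a,(a-b)*u_b\rangle+\kappa(m_a-m_b).
\end{equation}
Since $b*u_b=u_b-e_0$, an equivalent form is
\begin{equation}\label{eq:J2}
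J(b|a)=\|a\|_2^2+\sum_{j\ge1}u_b(j)\Gamma_a(j)+\kappa(m_a-m_b),\qquad\Gamma_a(j)=-a_j+\sum_ka_ka_{k+j}.
\end{equation}
Here $\Gamma_a(j)$ is the covariance at lag $j\ge1$ of the sequence $\xi_t-\sum_ka_k\xi_{t-k}$, and
\begin{equation}\label{eq:sumG}
\sum_{j\ge1}\Gamma_a(j)=-\tfrac12\big(1+\|a\|_2^2\big).
\end{equation}

\begin{theorem}\label{thm:exp}
For every $A_1>0$ there are $C,\mu_0>0$ such that, if $\mu\le\mu_0$, $b$ is regular at scale $h$ and $\Delta\le A_1\eps^2$, then
\[
\left|\lambda(b|a)-\frac{\sigma^2J(b|\ta)+\beta-\mu m_{\ta}}{m_b}\right|\le C\mu\eps .
\]
\end{theorem}

\begin{proof}
Constants may depend on $A_1$. For small $\mu$ we have $\beta\le1$, so Lemma~\ref{lem:harnack} applies. Write
\[
r_t=p_t+\sigma\xi_t(1+p_t),\qquad p_t=\frac{1+\beta}{1+w_t}-1,
\]
where $p_t$ is $\mathcal F_{t-1}$-measurable. We have $|p_t|,|r_t|\le C\sigma$. As $w_t$ is a weighted sum of bounded, centred, independent variables, $\|w_t\|_{L^8}\le C\sigma\|\ta\|_2\le C\eps$. Therefore
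\begin{equation}\label{eq:p}
\|p_t\|_{L^8}\le C\eps,\qquad\|p_t+w_t\|_{L^2}\le C\eps^2,\qquad\E p_t=\beta+\sigma^2\|\ta\|_2^2+\Oh(\eps^3).
\end{equation}

\step{Step (i): A bound for weighted sums.}
Let $q\in\{2,4\}$ and $\gamma>0$. Suppose that $V_i$ is $\mathcal F_{-i-1}$-measurable and $\|V_i\|_{L^{2q}}\le\gamma he^{-chi}$ for each $i\ge1$. We apply the Burkholder and Minkowski inequalities to the martingale differences $\sigma\xi_{-i}(1+p_{-i})V_i$, and H\"older's inequality to the terms $p_{-i}V_i$. This gives
\begin{equation}\label{eq:mart}
\Big\|\sum_{i\ge1}r_{-i}V_i\Big\|_{L^q}\le C\sigma\Big(\sum_i\|V_i\|_{L^q}^2\Big)^{1/2}+C\eps\sum_i\|V_i\|_{L^{2q}}\le C\gamma\eps .
\end{equation}

\step{Step (ii): Linearisation of the germination fraction.}
Using $R_t$ in place of $1$ adds $r_ty_t$ to $z_t$. If all later coefficients equal $1$, this adds $r_ty_tu(j+1)$ to $y_{t+1+j}$. Together with~\eqref{eq:S}, this yields
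\[
G_{t+1}^{(j)}=\frac{G_t^{(j+1)}+r_tG_tu(j+1)}{1+r_tG_t}=G_t^{(j+1)}+\chi_t\big(u(j+1)-G_t^{(j+1)}\big),\qquad\chi_t=\frac{r_tG_t}{1+r_tG_t}.
\]
We have $\chi_t=r_tG_t+\Oh(h\eps^2)$. Iterating into the past and using Lemma~\ref{lem:harnack}(iii), we find
\begin{equation}\label{eq:duhamel}
G_0^{(j)}-\frac1m=\sum_{i\ge1}r_{-i}G_{-i}\big(u(i+j)-G_{-i}^{(i+j)}\big)+\Oh(h\eps^2e^{-chj}),
\end{equation}
with a deterministic bound on the error. By~\eqref{eq:mart} with $q=4$ and $\gamma=Che^{-chj}$,
\begin{equation}\label{eq:G4}
\|G_0^{(j)}-1/m\|_{L^4}\le Ch\eps e^{-chj}.
\end{equation}
Now take $j=0$ in~\eqref{eq:duhamel}, and put
\[
V_i=G_{-i}\big(u(i)-G_{-i}^{(i)}\big)-\frac{u(i)-1/m}m=\Big(G_{-i}-\frac1m\Big)\big(u(i)-G_{-i}^{(i)}\big)-\frac1m\Big(G_{-i}^{(i)}-\frac1m\Big).
\]
By~\eqref{eq:G4} and stationarity, $\|V_i\|_{L^4}\le Ch^2\eps e^{-chi}$. So~\eqref{eq:mart} gives $\|\sum_ir_{-i}V_i\|_{L^2}\le Ch\eps^2$.

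Next we replace $r_t$ by $\varrho_t=\sigma\xi_t-w_t$. The difference is $(p_t+w_t)+\sigma\xi_tp_t$, and the terms $\sigma\xi_tp_t$ are orthogonal. Moreover $\sum_i|u(i)-1/m|\le C$ and $\sum_i|u(i)-1/m|^2\le Ch$, the sums being over $i\ge1$. By~\eqref{eq:p},
\[
\Big\|\sum_{i\ge1}(u(i)-1/m)(r_{-i}-\varrho_{-i})\Big\|_{L^2}\le C\eps^2+C\sigma\eps\sqrt h\le C\eps^2 .
\]
We conclude that
\begin{equation}\label{eq:Glin}
\Big\|G_0-\frac1m-\frac1m\sum_{i\ge1}\Big(u(i)-\frac1m\Big)\varrho_{-i}\Big\|_{L^2}\le Ch\eps^2 .
\end{equation}

\step{Step (iii): Expansion of the growth rate.}
Since $|r_0G_0|^3\le C\sigma^3h^3\le C\mu\eps$, formula~\eqref{eq:rate} gives
\[
\lambda(b|a)=-\mu+\E[p_0G_0]-\tfrac12\E[r_0^2G_0^2]+\Oh(\mu\eps).
\]
For $i\ge1$ we have $-\E[w_0\varrho_{-i}]=\sigma^2\Gamma_{\ta}(i)$. As $h\eps^3=\mu\eps$, it follows from~\eqref{eq:p}, \eqref{eq:G4} and~\eqref{eq:Glin} that
\[
\E[p_0G_0]=\frac{\beta+\sigma^2\|\ta\|_2^2}m+\frac{\sigma^2}m\sum_{i\ge1}\Big(u(i)-\frac1m\Big)\Gamma_{\ta}(i)+\Oh(\mu\eps).
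\]
Also $\E r_0^2=\E p_0^2+\sigma^2\E(1+p_0)^2=\sigma^2(1+\|\ta\|_2^2)+\Oh(\sigma^2\eps)$, so that by~\eqref{eq:G4},
\[
\tfrac12\E[r_0^2G_0^2]=\frac{\sigma^2(1+\|\ta\|_2^2)}{2m^2}+\Oh(\mu\eps).
\]
By~\eqref{eq:sumG} the two terms in $1/m^2$ cancel. Comparison with~\eqref{eq:J2} completes the proof.
\end{proof}

\begin{corollary}\label{cor:dich}
There is $\mu_0>0$ such that, if $0<\mu\le\mu_0$, $\kappa\le1$ and $b$ is regular at scale $\sqrt\kappa$, then for every resident $a$, either $\lambda(b|a)\ge\mu$, or
\[
\lambda(b|a)\ge\frac{\sigma^2}{m_b}J(b|\ta)-C\mu^{5/4}\qquad\text{and}\qquad\|\ta-a\|_1\le C\mu^{1/2}.
\]
\end{corollary}

\begin{proof}
Choose $A_1$ large, and then $\mu_0$ so small that $A_1\eps^2\le1$. If $\Delta\ge A_1\eps^2$, Proposition~\ref{prop:rough} gives $\lambda(b|a)\ge(cA_1-C-1)\mu\ge\mu$. Otherwise use Theorem~\ref{thm:exp} and~\eqref{eq:tilde}.
\end{proof}

\section{Analysis of the leading term}\label{sec:J}

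The environment plays no part in this section, and the constants do not depend on it.

\subsection{The law $\ao$}

\begin{proof}[Proof of Lemma~\ref{lem:def}]
For $\theta>1$, let $T_\theta$ be the matrix with entries $\min\{j,\theta-k\}$, in row $k$ and column $j$, for $1\le k,j<\theta$. These entries are positive. Let $\rho(\theta)$ be its spectral radius. By the Perron--Frobenius theorem, \eqref{eq:fix} holds exactly when $\rho(\theta)=1/\kappa$ and $\ao$ is the normalised positive eigenvector.

The entries increase with $\theta$, those of the last row strictly, and the row that appears when $\theta$ passes an integer starts from zero. So $\rho$ is continuous and strictly increasing, with $\rho(1+)=0$. Row sums are at most $\theta^2$. For $\theta\ge2$, the indices in $[\theta/4,\theta/2]$ give a principal submatrix of order at least $\theta/8$ with entries at least $\theta/4$. Hence
\begin{equation}\label{eq:rho}
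\theta^2/32\le\rho(\theta)\le\theta^2\qquad\text{for }\theta\ge2 .
\end{equation}
Existence and uniqueness follow. Continuity in $\kappa$ follows from uniqueness, since~\eqref{eq:fix} passes to limits, and monotonicity in $k$ is clear from~\eqref{eq:fix}. Finally,
\[
T_2=(1),\qquad T_3=\begin{pmatrix}1&2\\1&1\end{pmatrix},
\]
so $\rho(2)=1$ and $\rho(3)=1+\sqrt2=1/\kappa_c$.
\end{proof}

For the rest of this section let $\kappa=h^2\le1$, so that $\theta\ge2$, and write $u=u_{\ao}$, $m=m_{\ao}$. By~\eqref{eq:rho}, $1\le h\theta\le6$. By~\eqref{eq:fix}, $\ao_k\le\kappa\theta\le6h$, and this forces $m\ge1/(12h)$. Using $\min\{j,x\}\ge jx/\theta$ for $j,x\in[0,\theta]$ in~\eqref{eq:fix}, we obtain
\begin{equation}\label{eq:bounds}
1\le h\theta\le6,\qquad\frac h{12}\Big(1-\frac k\theta\Big)\le\ao_k\le6h\quad(1\le k\le n).
\end{equation}
Since $D\le\lceil\theta/48\rceil\le\theta/2$, every law between $\ao/2$ and $3\ao/2$ is regular at scale $h$. By Lemma~\ref{lem:harnack}(iii), its renewal sequence is at most $Ch$ on $\N$.

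Put $\ell(k)=\kappa(\theta-k)_+$. Equation~\eqref{eq:fix} says that $\ell(k)=\ao_k+\sum_j\ao_j\ell(k+j)$ for $k\ge1$. Iterating gives $\ell(k)=\sum_{j\ge0}u(j)\ao_{k+j}$. So, for any sequence $f$ on $\N$,
\begin{equation}\label{eq:ell}
\langle\ao,f*u\rangle=\langle\ell,f\rangle .
\end{equation}
If $\sum_kk|f_k|<\infty$ and $\sum_kf_k=0$, it follows that
\begin{equation}\label{eq:first}
\langle\ao,f*u\rangle+\kappa\sum_kkf_k=\kappa\sum_k(k-\theta)_+f_k .
\end{equation}

\begin{lemma}\label{lem:pos}
For every probability law $b$ on $\N$ and every $f\in\ell^1(\N)$, we have $\langle f,f*u_b\rangle\ge\frac12\|f\|_2^2$.
\end{lemma}

\begin{proof}
The function $U(z)=\sum_ju_b(j)z^j=1/(1-\sum_kb_kz^k)$ has real part at least $1/2$ in the unit disc. For $x\in(0,1)$, Parseval's identity gives
\[
\sum_{j\ge0}x^ju_b(j)\sum_kf_kf_{k+j}=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_kf_ke^{ik\phi}\Big|^2\operatorname{Re}U(xe^{i\phi})\,d\phi\ge\tfrac12\|f\|_2^2 .
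\]
Let $x\uparrow1$, using $u_b\le1$ and dominated convergence.
\end{proof}

\begin{proposition}\label{prop:global}
For every law $a$ with finite mean, $J(\ao|a)\ge\frac12\|a-\ao\|_2^2\ge\frac h{48}\|a-\ao\|_1^2$.
\end{proposition}

\begin{proof}
Let $f=a-\ao$. By~\eqref{eq:J} and~\eqref{eq:first},
\[
J(\ao|a)=\langle f,f*u\rangle+\kappa\sum_k(k-\theta)_+a_k\ge\tfrac12\|f\|_2^2 .
\]
The negative part of $f$ is supported on $\{1,\ldots,n\}$ and has mass $\|f\|_1/2$. So $\|f\|_1^2\le4n\|f\|_2^2$, and $n\le6/h$.
\end{proof}

\subsection{Disruptive selection at $\ao$}

Call $\zeta$ a \emph{direction} if it is supported on $\{1,\ldots,n\}$ and sums to zero. Define
\[
Q(\zeta)=\langle\ao,\zeta*\zeta*u*u\rangle .
\]
If $b=\ao+\eta\zeta$ is a probability law, then $u_b=u+\eta\zeta*u*u_b$. We insert this twice into~\eqref{eq:J}. The term of order $\eta$ vanishes by~\eqref{eq:first}, leaving
\begin{equation}\label{eq:second}
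J(b|\ao)=-\eta^2Q(\zeta)-\eta^3\langle\ao,\zeta*\zeta*\zeta*u*u*u_b\rangle .
\end{equation}

\begin{lemma}\label{lem:dir}
For each $\delta>0$ there is $c_1>0$ such that, for every $\kappa\le\kappa_c-\delta$, some direction $\zeta$ satisfies $|\zeta_k|\le\ao_k$ for all $k$, and $Q(\zeta)\le-c_1h$.
\end{lemma}

\begin{proof}
Directions are the sequences $\zeta_k=q_k-q_{k-1}$ with $q$ supported on $\{1,\ldots,n-1\}$. Put $\vartheta=\theta-n\in(0,1]$. The second difference $\ell(k)-2\ell(k+1)+\ell(k+2)$ equals $\kappa\vartheta$ at $k=n$, equals $\kappa(1-\vartheta)$ at $k=n-1$, and vanishes elsewhere. By~\eqref{eq:ell} and two summations by parts,
\begin{equation}\label{eq:Q}
Q(\zeta)=\langle\ell,\zeta*\zeta*u\rangle=\kappa\big[\vartheta\,(q*q*u)(n)+(1-\vartheta)(q*q*u)(n-1)\big].
\end{equation}

\step{Case (i): $n\ge n_0$, where $n_0$ is a large constant.}
Let $\gamma\le1/8$ be a small constant, $L=\lfloor\gamma n\rfloor\ge2$, and $\varphi(i)=(1-|i|/L)_+$. With $i_1=\lfloor n/4\rfloor$, take
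\[
q_i=\varphi(i-i_1)-\varphi(i-n+i_1).
\]
Only the cross terms contribute to $q*q$ at $n$ and $n-1$. As $(\varphi*\varphi)(0)\ge(\varphi*\varphi)(1)=2(L^2-1)/(3L)\ge L/2$, both values are at most $-L$. The terms $u(j)$ with $j\ge1$ contribute at most $Ch\|q\|_1^2=4ChL^2\le24C\gamma L$ to the bracket in~\eqref{eq:Q}. For small $\gamma$, therefore, $Q(\zeta)\le-\kappa L/2\le-ch$. Moreover $|\zeta_k|\le1/L\le Ch$, and $\zeta$ is supported on $k\le15n/16$, where $\ao_k\ge ch$ by~\eqref{eq:bounds}. A constant multiple of $\zeta$ is as required.

\step{Case (ii): $n<n_0$.}
Now $\kappa$ lies in the compact interval $[n_0^{-2},\kappa_c-\delta]$. At each point of this interval we have $n\ge3$, and so $2n-2>n$. For $q=e_1-e_{n-1}/\vartheta$, formula~\eqref{eq:Q} gives
\[
Q(\zeta)=\kappa\big[\vartheta u(n-2)+(1-\vartheta)u(n-3)-2\big]\le-\kappa .
\]
Rescale $\zeta$ so that $|\zeta|\le\ao/2$. Since $\ao$ is continuous in $\kappa$, the same $\zeta$ satisfies $|\zeta|\le\ao$, with $Q(\zeta)$ bounded above by a negative constant, for all nearby $\kappa$. Compactness completes the proof.
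\end{proof}

\begin{proposition}\label{prop:local}
Let $\kappa\le\kappa_c-\delta$, let $\zeta$ be as in Lemma~\ref{lem:dir}, and put $\bo=\ao+\eta\zeta$. There are $\eta_0\in(0,1/2]$ and $c_2>0$, depending only on $\delta$, such that for $0<\eta\le\eta_0$ we have $\|\bo-\ao\|_1\ge c_2\eta$ and
\[
J(\bo|a)\ge h\big(c_2\eta^2-C\|a-\ao\|_1\big)\qquad\text{for every law $a$ with finite mean.}
\]
\end{proposition}

\begin{proof}
The sums of $u$ and $u_{\bo}$ over $\{0,\ldots,n\}$ are bounded, $\ao\le6h$, and $\|\zeta\|_1\le1$. Hence $c_1h\le|Q(\zeta)|\le Ch\|\zeta\|_1^2$, which gives the first claim. For the same reasons the last term in~\eqref{eq:second} is $\Oh(h\eta^3)$, so that $J(\bo|\ao)\ge c_1h\eta^2/2$ for small $\eta$. With $f=a-\ao$,
\[
J(\bo|a)-J(\bo|\ao)=\langle f,f*u_{\bo}\rangle-\eta\langle f,\zeta*u_{\bo}\rangle+\langle\ao,f*u_{\bo}\rangle+\kappa\sum_kkf_k .
\]
The first term is non-negative by Lemma~\ref{lem:pos}. The next two are $\Oh(h\|f\|_1)$, because $|\zeta|\le\ao\le6h$ and $u_{\bo}\le Ch$ on $\N$. The last is at least $-\kappa n\|f\|_1\ge-6h\|f\|_1$, because $f_k\ge0$ for $k>n$.
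\end{proof}

\begin{remark}
For the fitness function $J$, the law $\ao$ also attracts under small mutations. It is therefore a branching point in the sense of~\cite{Geritz,Leimar} when $\kappa<\kappa_c$. To see this, note that the selection gradient at $a$ along $\zeta$ is $-\langle a,\zeta*u_a\rangle-\kappa\sum_kk\zeta_k$. Its derivative at $\ao$ along a direction $\zeta\ne0$ is $-P-Q(\zeta)$, where $P=\langle\zeta,\zeta*u\rangle$. The sequence $g=\zeta*u$ decays exponentially, and
\[
P=\frac12\sum_j\ao_j\sum_{k\in\Z}(g_k-g_{k-j})^2,\qquad Q(\zeta)=\sum_{k,l\ge1}\ao_{k+l}g_kg_l .
\]
Since $\ao_{|k-l|}\ge\ao_{k+l}$ for $k\ne l$, we get
\[
P+Q(\zeta)\ge\frac12\sum_{k\ge1}\bar a^\circ_kg_k^2+\frac14\sum_{k,l\ge1}\ao_{k+l}(g_k+g_l)^2>0 .
\]
This remark concerns $J$ only, and is not used below.
\end{remark}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Invasion below the threshold}

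\begin{proof}[Proof of Theorem~\ref{thm:global}]
Apply Corollary~\ref{cor:dich} with $b=\ao$. In the first alternative there is nothing to prove, since $\|a-\ao\|_1\le2$. In the second, Proposition~\ref{prop:global} and $m_{\ao}\le6/h$ give
\[
\lambda(\ao|a)\ge\frac\mu{288}\|\ta-\ao\|_1^2-C\mu^{5/4}\ge\frac\mu{288}\|a-\ao\|_1^2-C\mu^{5/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Take $\bo$ from Proposition~\ref{prop:local}. As $\|\bo-\ao\|_1\ge c_2\eta$, the bound on $\lambda(\ao|\bo)$ follows from Theorem~\ref{thm:global} for small $\mu$. Let $r=c_2\eta^2/(4C)$, with $C$ as in Proposition~\ref{prop:local}, and suppose that $\|a-\ao\|_1\le r$. The law $\bo$ is regular, so Corollary~\ref{cor:dich} applies. For small $\mu$, either $\lambda(\bo|a)\ge\mu$, or $\|\ta-\ao\|_1\le2r$ and
\[
\lambda(\bo|a)\ge\frac{\sigma^2h}6\cdot\frac{hc_2\eta^2}2-C\mu^{5/4}\ge\frac{c_2\eta^2}{24}\mu .\qedhere
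\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:any}]
Fix $\eta=\eta_0$ in Theorem~\ref{thm:branch}. Residents within distance $r$ of $\ao$ are invaded by $\bo$ at rate at least $c'\mu$. By Theorem~\ref{thm:global}, all other residents are invaded by $\ao$ at rate at least $cr^2\mu/2$, once $\mu$ is small.

For fixed $\sigma$ we have $\kappa\to0$ as $s\uparrow1$, which proves the corollary for $s<1$. If $s=1$, then $\Delta=\sigma^2\|a\|_2^2>0$. The uniform law on $\{1,\ldots,\lceil1/h\rceil\}$ is regular at scale $h$, and by Proposition~\ref{prop:rough} it invades $a$ when $h$ is small enough.
\end{proof}

\subsection{Stability above the threshold}

We now need an upper bound on $\lambda(b|a)$ that holds for all mutants. The solution of~\eqref{eq:ren} is the partition function of a disordered pinning model, and we use the annealed bound familiar from that subject~\cite{Giacomin}.

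\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $g_1,g_2,\ldots$ be i.i.d.\ with law $b$, independent of the environment, and put $\tau_l=g_1+\cdots+g_l$. Define
\[
Z_l=\E\prod_{i=1}^ls^{g_i}R_{\tau_i},\qquad\Pi(b|a)=\limsup_{l\to\infty}\frac1l\log Z_l .
\]
Expanding~\eqref{eq:lin} over lines of descent gives
\begin{equation}\label{eq:paths}
\E[\omega_tx_t/\omega_0]=\sum_l\E\Big[\mathbf 1_{\{\tau_l=t\}}\prod_{i=1}^ls^{g_i}R_{\tau_i}\Big].
\end{equation}
If $\Pi(b|a)\le0$, then $\sum_te^{-\gamma t}\E x_t<\infty$ for every $\gamma>0$, because $\tau_l\ge l$. Hence $\lambda(b|a)\le0$. So we look for $a=(1-p,p)$, with $p\in[0,1/2]$, such that $\Pi(b|a)\le0$ for all $b$.

For such a resident, $R_t$ depends only on $\xi_t,\xi_{t-1},\xi_{t-2}$. Replacing each $g_i$ by $\min\{g_i,3\}$ leaves the joint law of the $R_{\tau_i}$ unchanged, given the gaps, and does not decrease $s^{g_i}$. It is thus enough to consider
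\[
b=(1-y,\ y-y',\ y'),\qquad0\le y'\le y\le1 .
\]

\step{Step (i): The resident without dormancy.}
If $p=0$, the product in $Z_l$ equals $(\omega_{\tau_l}/\omega_0)\prod_is^{g_i-1}\omega_{\tau_{i-1}}/\omega_{\tau_i-1}$. The $i$th factor is $1$ when $g_i=1$, and the remaining factors involve distinct years. Therefore
\begin{equation}\label{eq:p0}
\Pi(b|e_1)=\log\Big(b_1+(sb_2+s^2b_3)\,\E[1/\omega_0]\Big).
\end{equation}
If $s\E[1/\omega_0]\le1$, then $e_1$ is uninvadable. This is the classical condition under which dormancy is not favoured (compare~\cite{Bulmer,Ellner85}). Assume from now on that $s\E[1/\omega_0]>1$. Since $\sigma^2\le\mu/\kappa_c$ is small and $\E[1/\omega_0]=1+\sigma^2+\Oh(\sigma^3)$, we then have $\kappa\in[\kappa_c+\delta,2]$.

\step{Step (ii): Analytic dependence on the parameters.}
Put $s=e^{-\kappa\sigma^2}$. On continuous functions on the square of the support of $\xi$, define
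\[
(\mathcal Tf)(x,x')=\sum_{g=1}^3b_gs^g\,\E\big[R_gf(\xi_g,\xi_{g-1})\,\big|\,\xi_0=x,\ \xi_{-1}=x'\big].
\]
Then $Z_l=\E[(\mathcal T^l1)(\xi_0,\xi_{-1})]$, and $\mathcal T$ is analytic in $(y,y',p,\kappa,\sigma)$ near $\sigma=0$. At $\sigma=0$ we have $\mathcal T^2f=\E f(\xi_0,\xi_{-1})$, so the spectrum consists of $0$ and a simple eigenvalue $1$. An isolated simple eigenvalue and its projection depend analytically on the operator~\cite[Chapter~VII]{Kato}. Consequently $l^{-1}\log Z_l$ converges uniformly to an analytic function $\Pi$, on a complex neighbourhood of our compact set of parameters with $\sigma=0$. The Taylor coefficients converge too.

Write $\xi'_t=\sum_ka_k\xi_{t-k}$. Then
\[
\log(s^gR_t)=\sigma(\xi_t-\xi'_t)+\sigma^2\big(\kappa(m_a-g)-\tfrac12\xi_t^2+\tfrac12\xi_t'^2\big)+\Oh(\sigma^3).
\]
So $\Pi$ vanishes to first order in $\sigma$, and its coefficient of $\sigma^2$ is
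\[
\kappa(m_a-m_b)+\tfrac12(\|a\|_2^2-1)+\tfrac12(1+\|a\|_2^2)+\sum_{j\ge1}u_b(j)\Gamma_a(j)=J(b|a).
\]
Hence $J_\sigma=\Pi/\sigma^2$ is analytic, and $J_\sigma-J$ is $\Oh(\sigma)$ together with its derivatives of order at most three in $(y,y',p)$. Since $\Gamma_a(1)=-(1-p)^2$ and $\Gamma_a(2)=-p$, formula~\eqref{eq:J2} gives
\begin{equation}\label{eq:Jsmall}
J=(1-p-p^2-\kappa)(y-p)-p(y-p)^2-(\kappa-p)y'.
\end{equation}

We also need the exact identity $\Pi(a|a)=0$. When $b=a$, each $x_t$ is a convex combination of $x_{t-1}$ and $x_{t-2}$, so $c\le x_t\le1$ for $t\ge0$. By~\eqref{eq:paths} and $l\le\tau_l\le2l$, we have $Z_l\le Cl$ and $\sum_lZ_l=\infty$. The identity follows.

\step{Step (iii): Choice of the resident.}
Let $H(p)$ be the value of $\partial_yJ_\sigma$ at $y=p$, $y'=0$. By~\eqref{eq:p0} and our assumption, $H(0)>0$. Since $1-\kappa_c-\kappa_c^2=\kappa_c$, formula~\eqref{eq:Jsmall} gives $H(\kappa_c)=\kappa_c-\kappa+\Oh(\sigma)<0$. Choose $p\in(0,\kappa_c)$ with $H(p)=0$.

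For this $p$ we have $\partial_{y'}J_\sigma=p-\kappa+\Oh(\sigma)<0$, so $J_\sigma$ is largest on the edge $y'=0$. On this edge, \eqref{eq:p0} shows that $\partial_y^2J_\sigma\le0$ when $p=0$, while $\partial_p\partial_y^2J_\sigma=-2+\Oh(\sigma)<0$. So $J_\sigma$ is concave in $y$ for our value of $p$. Its maximum is attained at the critical point $y=p$, where it equals $\Pi(a|a)/\sigma^2=0$.
\end{proof}

\section{Proof of technical and auxiliary results}\label{sec:aux}

\subsection{Proof of Proposition~\ref{prop:finite}}\label{sec:finite}

Write $\lambda=\lambda(b|a)$, and let $T$ be the first time at which $X_t\ge\eta N$. Put
\[
M(i,t)=e^{-\lambda/2}b_{t-i}s^{t-i}\omega_i/W_t .
\]
For $t\le T$, the denominator in~\eqref{eq:WF} is at most $N(W_t+C\eta)$. Since $W_t$ is bounded below, the mean of the binomial variable is then at least $\sum_{i<t}X_iM(i,t)$, provided that $\eta$ is small.

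Consider the branching process in which, given the environment, an individual of year $i$ has independent Poisson numbers of children in the years $t>i$, with means $M(i,t)$. An individual of year $0$ has on average at least $e^{-\lambda l/2}x_l$ descendants in year $l$. By~\eqref{eq:lambda}, we can fix $l$ for which the logarithm of this quantity has positive expectation. The lines of descent that pass through the years $l,2l,\ldots$ form a single-type branching process in a stationary ergodic environment. Such a process survives with positive probability if the logarithm of its offspring mean has finite positive expectation, and the logarithm of the probability of having offspring is integrable~\cite{AK}. Both conditions hold here, the second because $b_1>0$.

Let $e^{-\phi_i}$ be the probability, given the environment, that the descendants of an individual of year $i$ die out. We have shown that $\E e^{-\phi_0}<1$. Conditioning on the children gives $\phi_i=\sum_{t>i}M(i,t)(1-e^{-\phi_t})$. Define
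\[
\mathcal M_t=\exp\Big(-\sum_{i\le t}X_i\sum_{t'>t}M(i,t')(1-e^{-\phi_{t'}})\Big).
\]
Then $\mathcal M_0=e^{-\phi_0}$ and
\[
\frac{\mathcal M_t}{\mathcal M_{t-1}}=\exp\Big(-\phi_tX_t+(1-e^{-\phi_t})\sum_{i<t}X_iM(i,t)\Big).
\]
A binomial variable $X$ satisfies $\E e^{-\phi X}\le\exp(-(1-e^{-\phi})\E X)$. So, given the environment, $\mathcal M_{t\wedge T}$ is a supermartingale. On $\{T=\infty\}$ the mutant dies out almost surely, because $b$ has finite support and, for fixed $N$, the conditional probability that $X_t=0$ is bounded below. On that event $\mathcal M_t=1$ eventually. Hence $\mathbb P(T=\infty)\le\E e^{-\phi_0}<1$, and this bound does not depend on $N$ or on the small number $\eta$.\qed

\subsection{Proof of Proposition~\ref{prop:beam}}

Let $\tau$ have law $\ao$, and put $f_h(t)=\E\min\{h\tau,(h\theta-t)_+\}$ for $t\ge0$. By~\eqref{eq:fix}, $\ao_k=hf_h(hk)$. The functions $f_h$ are $1$-Lipschitz and vanish beyond $h\theta\in[1,6]$. So any sequence $h\to0$ has a subsequence along which $h\theta\to L\in[1,6]$ and $f_h\to f$ uniformly. Then $h\tau$ converges in law to the density $f$.

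Let $q(t)=\int_t^Lf$. Passing to the limit in the definition of $f_h$ gives
\[
-q'(t)=f(t)=\int_0^{L-t}q(x)\,dx,\qquad0\le t\le L .
\]
In particular $f$ and $q$ are positive on $[0,L)$. Differentiating, we find $q''(t)=q(L-t)$, and hence
\[
q''''=q,\qquad q(L)=q'(L)=0,\qquad q''(0)=q'''(0)=0,\qquad q(0)=1 .
\]
Thus $x\mapsto q(L-Lx)$ is an eigenfunction, with eigenvalue $L^4$, of $d^4/dx^4$ on $[0,1]$, clamped at $0$ and free at $1$. This operator is self-adjoint, and its eigenvalues are the fourth powers of the positive roots of $\cos L\cosh L=-1$. Its Green function $\int_0^{x\wedge x'}(x-r)(x'-r)\,dr$ is positive, so the lowest eigenfunction is positive. By orthogonality, no other eigenfunction is. Therefore $L=\Theta$ and $q(t)=Y(\Theta-t)$, whichever subsequence was taken. Finally, $hm_{\ao}\to\int_0^\Theta q=f(0)=Y'(\Theta)=\varkappa$.\qed

\begin{thebibliography}{99}\small

\bibitem{AK} K.~B. Athreya and S.~Karlin. On branching processes with random environments, I: Extinction probabilities. \emph{Ann. Math. Statist.}, 42:1499--1520, 1971.

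\bibitem{BHS} J.~Blath, F.~Hermann, and M.~Slowik. A branching process model for dormancy and seed banks in randomly fluctuating environments. \emph{J. Math. Biol.}, 83, 2021.

\bibitem{BLT} J.~Blath, B.~Le~Duigou, and A.~T\'obi\'as. The interplay of selection and dormancy in a Moran model can lead to coexistence of types. arXiv:2602.24106, 2026.

\bibitem{BPTW} J.~Blath, T.~Paul, A.~T\'obi\'as, and M.~Wilke~Berenguer. The impact of dormancy on evolutionary branching. arXiv:2209.01792, 2022.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Bulmer} M.~G. Bulmer. Delayed germination of seeds: Cohen's model revisited. \emph{Theor. Popul. Biol.}, 26:367--377, 1984.

\bibitem{CW} P.~L. Chesson and R.~R. Warner. Environmental variability promotes coexistence in lottery competitive systems. \emph{Am. Nat.}, 117:923--943, 1981.

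\bibitem{Cohen} D.~Cohen. Optimizing reproduction in a randomly varying environment. \emph{J. Theor. Biol.}, 12:119--129, 1966.

\bibitem{CL} D.~Cohen and S.~A. Levin. Dispersal in patchy environments: the effects of temporal and spatial structure. \emph{Theor. Popul. Biol.}, 39:63--99, 1991.

\bibitem{EE} M.~R. Easterling and S.~P. Ellner. Dormancy strategies in a random environment: comparing structured and unstructured models. \emph{Evol. Ecol. Res.}, 2:387--407, 2000.

\bibitem{Ellner85} S.~Ellner. ESS germination strategies in randomly varying environments, I and II. \emph{Theor. Popul. Biol.}, 28:50--79 and 80--116, 1985.

\bibitem{Ellner87} S.~Ellner. Alternate plant life history strategies and coexistence in randomly varying environments. \emph{Vegetatio}, 69:199--208, 1987.

\bibitem{EM} A.~Etheridge and J.~L. de~Oliveira~Madeira. How seed banks evolve in plants: a stochastic dynamical system subject to a strong drift. arXiv:2602.04437, 2026.

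\bibitem{Geritz} S.~A.~H. Geritz, \'E.~Kisdi, G.~Mesz\'ena, and J.~A.~J. Metz. Evolutionarily singular strategies and the adaptive growth and branching of the evolutionary tree. \emph{Evol. Ecol.}, 12:35--57, 1998.

\bibitem{Giacomin} G.~Giacomin. \emph{Random Polymer Models}. Imperial College Press, 2007.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{Leimar} O.~Leimar. Multidimensional convergence stability. \emph{Evol. Ecol. Res.}, 11:191--208, 2009.

\bibitem{MK} A.~Mathias and \'E.~Kisdi. Adaptive diversification of germination strategies. \emph{Proc. R. Soc. Lond. B}, 269:151--155, 2002.

\bibitem{Moser} J.~Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.}, 14:577--591, 1961.

\bibitem{ST} D.~Steinsaltz and S.~Tuljapurkar. Stability of fixed life histories to perturbation by rare diapause. arXiv:1809.04027.

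\bibitem{Tulja} S.~Tuljapurkar. \emph{Population Dynamics in Variable Environments}. Lecture Notes in Biomathematics 85, Springer, 1990.

\bibitem{VT} A.~Valleriani and K.~Tielb\"orger. Effect of age on germination of dormant seeds. \emph{Theor. Popul. Biol.}, 70:1--9, 2006.

\end{thebibliography}

\end{document}
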